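# Constant-Depth Definability of Structured Context-Free Languages Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temporal logics for structured context-free languages, such as NWTL and POTL, are as expressive as first-order logic with a built-in nesting relation. We study when this relation can be replaced by numerical predicates, that is, when the language belongs to $\mathsf{AC}^0$. The question is decidable for regular languages, and was open for Visibly Pushdown Languages (VPLs). We prove that it is undecidable, already for POTL-definable one-turn VPLs over a fixed alphabet. The proof rests on a new upper bound: uniform constant-depth circuits can test whether two strings encode the same word under two different letter-by-letter paddings, although in general they cannot convert one encoding into the other. This bound places the languages $\mathcal L_{k,l}$ of Göller and Grosshans in $\mathsf{AC}^0$. Both of their conjectures on intermediate VPLs turn out to be false.

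## 1. Introduction

First-order logic (FO) is well understood on regular languages. With the order alone, it is equivalent to Linear Temporal Logic [Kam68], and definability is decidable [Sch65, MP71]. With arbitrary numerical predicates, it captures the class $\mathsf{AC}^0$ of languages recognized by circuits of constant depth and polynomial size [Imm99]. Definability remains decidable: Barrington, Compton, Straubing and Thérien [BCST92] characterized the regular languages in $\mathsf{AC}^0$ algebraically, and showed that modular predicates suffice to define them.

The verification of procedural programs has motivated an extension of this theory to Visibly Pushdown Languages (VPLs) [AM09] and to the larger class of Operator Precedence Languages (OPLs) [Flo63, CM12]. Kamp's theorem extends to both. The logic NWTL is FO-complete on nested words [AAB+08], and Chiari, Mandrioli and Pradella proved that POTL is FO-complete on operator precedence words [CMP22].

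In these results, formulas have access to a nesting relation which must be obtained by parsing the word. One would like to know which specifications can do without it. The counterpart of the question answered in [BCST92] is the following: given a VPL, or a POTL formula, can one decide whether its language is in $\mathsf{AC}^0$?

All VPLs are in $\mathsf{NC}^1$ [Dym88]. Krebs, Lange and Ludwig [KLL15] gave a positive answer for visibly counter languages. The strongest general result is due to Göller and Grosshans [GG26]. Their algorithm either settles the question for a given VPL, or reduces it to finitely many *intermediate* VPLs. The simplest intermediate VPLs are the languages $\mathcal L_{k,l}$, for distinct $k,l\ge1$, generated by

$$S\to\varepsilon\ \mid\ \mathsf a\,\mathsf c^{k-1}\,S\,\mathsf b_1\ \mid\ \mathsf a\,\mathsf c^{l-1}\,S\,\mathsf b_2 .$$

No intermediate VPL was known to be inside $\mathsf{AC}^0$, or outside it. Göller and Grosshans conjecture that none is in $\mathsf{ACC}^0$ or $\mathsf{TC}^0$-hard. They also conjecture that either all of them are in $\mathsf{AC}^0$ or none is, which would make the problem decidable.

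In this paper we prove that the problem is undecidable. From an instance of Post's Correspondence Problem (PCP) we construct a POTL-definable one-turn VPL. It is in uniform $\mathsf{AC}^0$ if the instance has no solution, and it is $\mathsf{TC}^0$-complete otherwise (Theorem 5.4). Consequently, no effective fragment of POTL captures exactly its $\mathsf{AC}^0$ properties.

The difficult half is the upper bound. Suppose that every letter of a word is padded to a length that depends on the letter, and that this is done in two different ways. Translating one padded string into the other in general requires counting (see [LM98] for the complexity of evaluating morphisms). We show that uniform $\mathsf{AC}^0$ circuits can nevertheless check that two given strings encode the same word, and can align their letters (Theorem 4.1). In particular, all the languages $\mathcal L_{k,l}$ are in $\mathsf{AC}^0$.

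The alignment comes from a combinatorial statement (Theorem 3.2). A position in a word is determined by a *bounded* number of quantifications over equalities of factors, exponents of repetitions, and approximate distances. Its proof borrows two ideas from locally consistent string sampling: selecting positions as local minima [CV86, SWA03], and treating periodic regions separately [KK19]. It also uses the ball-growing argument of [Awe85]. The new step is a descent through logarithmically many scales that uses no additional quantifiers as it proceeds. Our lower bound trades length against stack height, as do those of [KLL15, GG26].

Section 2 gives background and a first example. Section 3 proves the combinatorial statement, and Section 4 turns it into circuits. Section 5 proves undecidability, and Section 6 concludes. Appendix A derives the form of approximate counting that we need. The reader is expected to know the basics of pushdown automata, first-order logic on words, and Boolean circuits.

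## 2. Structured Languages and Constant-Depth Circuits

### 2.1. VPLs, OPLs and POTL

A *visibly pushdown alphabet* is partitioned into calls, returns and internal letters. A word is *well-matched* if its calls and returns are balanced like parentheses. Its *matching relation* pairs each call with the corresponding return. A language is *one-turn* if no call follows a return in any of its words.

An FO sentence over the order, the letters and the matching relation can be effectively translated into a visibly pushdown automaton (VPA) accepting its well-matched models. Equivalence of VPAs is decidable [AM09].

In an OPL, parsing is driven by a matrix of precedence relations. The parser compares the letter on top of its stack with the next input letter. It pushes the input letter on $\lessdot$, replaces the top letter by it on $\doteq$, and pops without reading on $\gtrdot$. The *chain relation* $\chi(i,j)$ holds if a pop exposes the letter of position $i$ while $j$ is the next input position. We only need the following entries of the matrix $M_{\mathbf{call}}$ of [CMP22]:

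$$
\begin{array}{r|ccc}
&\mathbf{call}&\mathbf{ret}&\mathbf{han}\\\hline
\mathbf{call}&\lessdot&\doteq&\lessdot\\
\mathbf{ret}&\gtrdot&\gtrdot&\gtrdot\\
\mathbf{han}&\lessdot&\gtrdot&\lessdot
\end{array}
$$

Letters may carry further atomic propositions, which do not affect parsing. On finite operator precedence words, POTL is equivalent to FO with one free variable over $<$, $\chi$ and the propositions [CMP22, Theorem 4.9]. Equivalence of such formulas is decidable [LMPP15, CMP22]. We use no other property of POTL.

### 2.2. Circuits and Arithmetic

DLOGTIME-uniform $\mathsf{AC}^0$ coincides with $\mathrm{FO}[<,+,\times]$ [BIS90, Imm99]. Formulas of this logic can do arithmetic on polynomially bounded numbers, and can be applied to words that are themselves defined from the input by such formulas. The following lemma is a known consequence of approximate majority; see Appendix A.

**Lemma 2.1 (Approximate counting).** *Fix a constant $c$. On inputs of length $n$, one can define in $\mathrm{FO}[<,+,\times]$ a function that takes an integer $1\le k\le(\log n)^c$, an interval of $N$ positions, and a definable subset $X$ of that interval, and returns an integer within $N/k$ of $|X|$.*

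We say that *counting reduces to* $L$ if the following holds for all $m\geq1$ and $0\le k\le m$. Every sequence of $m$ bits can be mapped to a word so that:

- the length of the word depends only on $m$ and $k$, and is polynomial in $m$;
- each letter depends on at most one bit;
- the word is in $L$ iff exactly $k$ bits are $1$.

Parity and majority are then disjunctions of instances of $L$. Hence $L$ is $\mathsf{TC}^0$-hard under constant-depth Turing reductions. It is not in $\mathsf{AC}^0$ [FSS84], nor in $\mathsf{AC}^0[p]$ for any prime $p$ [Raz87, Smo87].

### 2.3. Intermediate Languages

Consider grammars with the rule $S\to\varepsilon$ whose other rules have the form $T\to uT'v$. Here $uv$ is well-matched, $u$ contains a call and no return, and $v$ contains a return and no call. The language of such a grammar is *intermediate* [GG26] if two conditions hold.

1. Among the pairs $(u,v)$ with $S\Rightarrow^+uSv$, the word $u$ determines $|v|$ and $v$ determines $|u|$, but $|u|/|v|$ is not constant.
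2. The language is *quasi-counterfree*.

The second condition is a weakening of aperiodicity of the syntactic monoid of contexts. In particular, it holds for languages that are FO-definable from the matching relation, since these are aperiodic (cf. [Tho84]).

The next example shows, in its simplest form, the source of hardness used in Section 5.

**Example 2.2.** Let $\mathsf a$ be a call, $\mathsf c$ an internal letter, and $\mathsf b_0,\mathsf b_1$ returns. Consider the grammar

$$S\to\varepsilon\mid\mathsf aS\mathsf b_0\mid\mathsf{ac}T\mathsf b_0,\qquad T\to\mathsf aT\mathsf b_0\mid\mathsf aS\mathsf b_1 .$$

It requires the calls followed by $\mathsf c$ to alternate strictly with the calls matched by $\mathsf b_1$, starting with the former and ending with the latter. This is an FO property of the matching relation. If $S\Rightarrow^+uSv$, then $|v|=|u|_{\mathsf a}$ and $|u|=|v|+|v|_{\mathsf b_1}$. So the language is intermediate.

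Counting reduces to it. Given $m$ bits, put

$$(u_i,v_i)=\begin{cases}(\mathsf a^{2m},\ \mathsf b_0^{2m})&\text{if bit $i$ is }0,\\ (\mathsf{ac}\,\mathsf a^{2m-2},\ \mathsf b_0^m\mathsf b_1\mathsf b_0^{m-1})&\text{if bit $i$ is }1.\end{cases}$$

The word $u_1\cdots u_m\,\mathsf a^k\,(v_1\cdots v_m)^R$, where $R$ denotes reversal, is well-matched iff exactly $k$ bits are $1$.

Suppose it is well-matched, bit $i$ is $1$, and $k'<m$ earlier bits are $1$. The $\mathsf c$ of $u_i$ follows call number $2m(i-1)+1-k'$. The $\mathsf b_1$ of $v_i$ matches call number $2m(i-1)+1+m$. Those of the earlier $v_j$ match calls numbered at most $2m(i-1)+1-m$. Thus the required alternation holds.

## 3. Rigidity of Words

We show that a position in a word is determined by information that a constant-depth circuit can extract from a padded copy of the word. This section is purely combinatorial.

### 3.1. Notation

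Fix a finite, linearly ordered alphabet $A$. The *cuts* of $w\in A^*$ are $0,\dots,|w|$, and $w[i,j)$ is the factor between cuts $i\le j$. We view $w$ as a structure on its cuts, with the order, the relations $w[i,j)=\mathsf a$ for $\mathsf a\in A$, and the relation $w[i,j)=w[i',j')$.

We call FO formulas over this signature *word formulas*. They can compare two factors lexicographically and find their longest common prefix. They can also say that a nonempty factor is *primitive*, that is, not of the form $uv=vu$ with $u,v$ nonempty. In the lexicographic order, a proper prefix of a word is smaller than the word.

All words in this section have length at most $n$. We set

$$\ell=\lceil\log_2(100n)\rceil,\qquad \eta=\frac1{10\ell},\qquad K=500|A|\ell^2,\qquad\theta=\frac{\eta}{20K}.$$

Thus $\ell\ge7$ and $1/\theta=O(\log^3n)$. The proofs below use finitely many word formulas, none of which depends on $n$. Let $q$ bound their quantifier ranks.

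**Definition 3.1.** A tuple $\bar x$ of cuts of $w$ is *similar* to a tuple $\bar x'$ of cuts of $w'$ if the following conditions hold.

- **(S1)** The factors $w[\min\bar x,\max\bar x)$ and $w'[\min\bar x',\max\bar x')$, with the tuples as distinguished cuts, satisfy the same word formulas of quantifier rank at most $q$.
- **(S2)** For all $i,j$, we have $|(x'_j-x'_i)-(x_j-x_i)|\le\theta\,|x_j-x_i|$.
- **(S3)** If $x_i<x_j\le x_k$ and $w[x_i,x_k)=w[x_i,x_j)^e$ for an integer $e$, then $w'[x'_i,x'_k)=w'[x'_i,x'_j)^e$.

Within one word, a cut $x'$ *imitates* a cut $x$ *within radius* $\rho$ if, for every tuple $\bar y$ of at most $250$ cuts at distance at most $\rho$ from $x$, there is $\bar y'$ such that $(x,\bar y)$ is similar to $(x',\bar y')$. We call $\bar y'$ an *answer* to $\bar y$.

Similarity depends only on the two spanned factors and on the offsets of the cuts inside them. It passes to corresponding subtuples, because quantifiers can be relativized to the span of a subtuple.

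Our goal is the following.

**Theorem 3.2 (Rigidity).** *Let $i,j$ be cuts of $w$. Suppose that*

$$\forall x\ \exists x'\ \forall\bar y\ \exists\bar y':\quad(0,i,x,\bar y)\text{ is similar to }(0,j,x',\bar y'),$$

*where all variables range over cuts of $w$, and $\bar y,\bar y'$ have length $250$. Then $i=j$.*

The proof alternates between two kinds of counterexample.

**Definition 3.3.** Let $1\le a\le b$ be integers.

A cut $D$ of a word $P$ is *$(a,b)$-loose* if there is a sign $\sigma\in\{+1,-1\}$ with the following property. For all cuts $s_1\le s_2\le\delta\le D$, the tuple $(0,s_1,s_2,\delta,D)$ is similar to a tuple $(0,s'_1,s'_2,\delta',D')$ of cuts of $P$ such that

- $\sigma(D'-D)\in[a,b]$, and
- $\delta'$ imitates $\delta$ within radius $\frac12\min(\delta,D-\delta)$.

A word of length $Kb$ is *$(a,b)$-drifting* if, for some sign $\sigma$,

- **(D1)** no factor of length $100b$ has a period at most $20b$, and
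- **(D2)** every cut $x$ at distance at least $500b$ from both ends is imitated within radius $250b$ by a cut $x'$ with $\sigma(x'-x)\in[a,b]$.

We show that a loose cut gives a drifting word (Lemma 3.5), and that a drifting word gives a loose cut with a smaller $b$ (Lemma 3.7). Since there may be logarithmically many rounds, the ratio $b/a$ must increase only slightly in each. For this we use an elementary estimate. If $b\le2a$ and $e$ is an integer with $0\le e\le\eta b/10$, then

$$a-e\ge1,\qquad b+e\le2b,\qquad\frac{b+e}{a-e}\le(1+\eta)\frac ba.\tag{1}$$

### 3.2. From Loose Cuts to Drifting Words

First, we show that exponents identify a cut inside a periodic region.

**Lemma 3.4.** *Suppose $P[u,u+100b)$ has a period at most $20b$. There are cuts $s_1\le s_2\le\delta$ of $P$, with $u\le\delta\le u+100b$, such that the following holds. If $(0,s_1,s_2,\delta)$ is similar to a tuple $(0,s'_1,s'_2,\delta')$ in $P$ and $|\delta'-\delta|\le b$, then $\delta'=\delta$.*

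*Proof.* Let $p$ be the least period of the factor. Let $s_1$ be the least cut such that $P[s_1,u+100b)$ has period $p$, and put $s_2=s_1+p$. Then $P[s_1,s_2)$ is primitive. Moreover, either $s_1=0$, or the letters preceding $s_1$ and $s_2$ differ. Choose an integer $e$ such that

$$\delta=s_1+ep\in[u+3p+b,\ u+4p+b).$$

We have $e\ge3$ and $\delta+b\le u+100b$.

Take a similar tuple as in the statement, and put $p'=s'_2-s'_1$. By (S2), $p/2\le p'\le2p$. By (S3), $P[s'_1,\delta')=P[s'_1,s'_2)^e$. By (S1), $P[s'_1,s'_2)$ is primitive.

Both $\delta'-u\ge3p$ and $\delta'-s'_1\ge3p'$ are at least $p+p'$. Hence the $p+p'$ letters preceding $\delta'$ have periods $p$ and $p'$. By the theorem of Fine and Wilf [FW65], they have period $\gcd(p,p')$. The last $p$ of them form a primitive word, and so do the last $p'$. Therefore $p=p'$.

By (S1), either $s'_1=0$, or the letters preceding $s'_1$ and $s'_2$ differ. So both $s_1$ and $s'_1$ are the least cut $s$ for which $P[s,\delta')$ has period $p$. It follows that $\delta'=s'_1+ep=s_1+ep=\delta$. ∎

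**Lemma 3.5.** *If $P$ has an $(a,b)$-loose cut with $b\le2a$, then some factor of $P$ is $(a',b')$-drifting, with $b'\le2b$ and $b'/a'\le(1+\eta)b/a$.*

*Proof.* Let $D$ be the loose cut and $\sigma$ its sign. Put $e=\lfloor2\theta Kb\rfloor$, $a'=a-e$ and $b'=b+e$. The stated bounds follow from (1).

Condition (S2), applied to the cuts $0$ and $D$, gives $a\le\theta D$. Thus $D\ge b/(2\theta)\ge Kb'$, and we can set $w=P[D-Kb',D)$.

Let $\delta\in[D-Kb',D]$, and consider any similar tuple supplied by looseness. By (S2), the integers $\delta'-\delta$ and $D'-D$ differ by at most $\theta(D-\delta)\le2\theta Kb$, and hence by at most $e$. So

$$\sigma(\delta'-\delta)\in[a',b'].\tag{2}$$

If (D1) failed for $w$, Lemma 3.4 with parameter $b'$ would provide cuts $s_1,s_2,\delta$ for which (2) forces $\delta'=\delta$. This contradicts $a'\ge1$.

For (D2), let $\delta$ be at distance at least $500b'$ from both ends of $w$. Looseness provides a cut $\delta'$ that satisfies (2) and imitates $\delta$ in $P$ within radius $250b'$. By (S2), all answers lie within $251b'$ of $\delta'$, and thus inside $w$. ∎

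### 3.3. From Drifting Words to Loose Cuts

We need a simple fact about orders without local minima. Here "between" includes the endpoints.

**Lemma 3.6.** *Let $X$ be a finite set of integers with a strict total order $\prec$. Let $I$ be an interval of integers, $z\in X\cap I$, and $h\ge1$ an integer. Suppose every element of $X\cap I$ has a $\prec$-smaller element of $X$ within distance $h$. Call $x\in X$ a* record *if it is $\prec$-least among the elements of $X$ between $z$ and $x$.*

*Then one of the intervals $J=[\min I,z]$ and $J=[z,\max I]$ has the following properties.*

1. *Any $h$ consecutive integers in $J$ include a record.*
2. *Let $x\in X\cap J$, and let $u$ lie between $z$ and $x$, with $|x-u|\ge h$. Then $x$ is a record iff it is $\prec$-least among the elements of $X$ between $u$ and $x$.*

*Proof.* Put $z_0=z$. While $z_j\in I$, let $z_{j+1}$ be the $\prec$-least element of $X$ within distance $h$ of $z_j$. The sequence is $\prec$-decreasing, so it eventually leaves $I$. Since $z_{j+2}\prec z_{j+1}$, we have $|z_{j+2}-z_j|>h$. Hence all steps go in the same direction. Let $J$ be the corresponding side of $I$. Every $z_j$ is a record, by induction on $j$, which proves (1).

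In (2), the "only if" direction is immediate. For the converse, suppose $J$ is the right side, the other case being symmetric. The $\prec$-least element of $X\cap[z,x)$ is the last record before $x$. By (1), it lies in $[x-h,x)\subseteq[u,x)$. If $x$ is smaller than this element, then $x$ is a record. ∎

**Lemma 3.7.** *If $w$ is $(a,b)$-drifting with $b\le2a$, then some factor of $w$ has an $(a',b')$-loose cut, with $b'\le b/4$ and $b'/a'\le(1+\eta)^2b/a$.*

*Proof.* Let $\sigma$ be the sign in (D2), and put $I=[500b,(K-500)b]$. We will find, along a long interval of $w$, occurrences of prefixes of a single word $P$ whose lengths vary monotonically. A shift in $w$ then induces a shift of the endpoint of such a prefix in $P$.

A *ruler* at a cut $t$ is a tuple of cuts $(r_{-120},\dots,r_{120})$ with $r_0=t$ and $|r_j-t-jb|\le b/4$. The ruler is *exact* if $r_j=t+jb$ for all $j$. By (S2), an answer to an exact ruler is a ruler.

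We say that something *can be read off rulers* if it is defined by one word formula that is correct for every ruler under consideration. The formula takes the ruler as parameters, and its quantifiers range over $[r_{-120},r_{120}]$. By (S1), answers preserve the truth of these formulas. The formulas below depend only on the two directions chosen by Lemma 3.6.

**Step 1: monotone suffixes.** Write $x\prec_1y$ if the suffix of $w$ at $x$ is lexicographically smaller than the suffix at $y$. For any ruler, two distinct cuts in $[r_{-6},r_{12}]$ are at distance at most $20b$. By (D1), their suffixes differ within the first $100b$ letters. So their $\prec_1$-order, and the longest common prefix of their suffixes, can be read off rulers.

No $x\in I$ is $\prec_1$-least in $[x-2b,x+2b]$. Suppose otherwise, let $x'$ imitate $x$ as in (D2), and take an answer to the exact ruler at $x$. Then $x'$ is least in $[r'_{-2},r'_2]$. Since $0<|x'-x|\le b$, this gives both $x\prec_1x'$ and $x'\prec_1x$, a contradiction.

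Apply Lemma 3.6 to the set of all cuts, with $h=2b$ and $z$ in the middle of $I$. Let $I_1$ be the resulting interval, and $M$ the set of records in it. The length of $I_1$ is at least $(K/2-501)b$. Consecutive elements of $M$ are at most $2b$ apart, and their suffixes are lexicographically monotone along $M$.

**Step 2: nested prefixes.** For each $m\in M$ except the last, let $m^+$ be the next element of $M$. Let $Q(m)$ be the longest common prefix of the suffixes at $m$ and $m^+$. By (D1), $|Q(m)|<100b$. Order these elements by the lexicographic order of $Q(m)$, breaking ties by position, and call this order $\prec_2$. It has the following property:

> $(*)$ If $m$ is $\prec_2$-least in a set of consecutive elements of $M$, then $Q(m)$ is a prefix of $Q(m')$ for every $m'$ in the set.

Indeed, let $d$ be the least length of these words. Consecutive suffixes agree on their first $d$ letters, so all the words have the same prefix of length $d$. This prefix is itself one of the words, and hence is the least one.

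Consider rulers at cuts of $I_1$ that are at distance at least $20b$ from its ends. By Lemma 3.6(2), with $u=r_{-6}$ or $u=r_{12}$, the set $M\cap[r_{-3},r_9]$ can be read off these rulers. For $m\in M\cap[r_{-3},r_6]$ we have $m^+\le r_9$. So the cuts $m+|Q(m)|$ and the order $\prec_2$ on these elements can be read off as well.

We can now repeat the argument of Step 1 with the formula "$r_0\in M$, and $r_0$ is $\prec_2$-least in $M\cap[r_{-2},r_2]$". It shows that every $m\in M$ at distance at least $21b$ from the ends of $I_1$ has a $\prec_2$-smaller element within distance $2b$.

Apply Lemma 3.6 to this smaller interval, with $h=2b$, starting from some $z\in M$ within $2b$ of its midpoint. We obtain an interval $I_2$ of length at least $(K/4-275)b$. Let $Y$ be the set of records in it, and put $P=Q(z)$. By $(*)$, the words $Q(y)$, for $y\in Y$, are prefixes of $P$, and their lengths are monotone along $Y$.

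Fewer than $|A|$ elements of $Y$ can have the same word $Q$. To see this, let $y_1<\dots<y_k$ be such elements. By $(*)$, all suffixes at elements of $M\cap[y_1,y_k^+]$ begin with $Q$. By Step 1, the letter following $Q$ varies monotonically along these suffixes. It changes between $y_i$ and $y_i^+$ for each $i$, so $k\le|A|-1$.

Let $T$ consist of the cuts of $I_2$ at distance at least $110b$ from its ends. Its length is at least $(K/4-495)b\ge Kb/5$. For $t\in T$, define

$$y(t)=\min\{y\in Y\mid y\ge t\},\qquad F(t)=|Q(y(t))|.$$

Then $y(t)\le t+2b$, and the prefix $P[0,F(t))$ occurs in $w$ at $y(t)$. The function $F$ is monotone and takes values in $[0,100b)$. It is not constant on any $2|A|b$ consecutive cuts, since these include $|A|$ elements of $Y$.

Finally, apply Lemma 3.6(2) with $u=r_{-3}$ or $u=r_6$. It shows that $Y\cap[r_0,r_3]$ can be read off rulers at cuts $t\in T$. Therefore the cuts $y(t)$ and $y(t)+F(t)$ can be read off these rulers too.

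**Step 3: a place with little distortion.** Put $e=\lfloor102\theta b\rfloor$, $a_1=a-e$ and $b_1=b+e$. By (1), we have $a_1\ge1$, $b_1\le2b$ and $b_1/a_1\le(1+\eta)b/a$. Define

$$f(t)=|F(t+\sigma a_1)-F(t)|,\qquad g(t)=|F(t+\sigma b_1)-F(t)|.$$

We look for a cut $t$ at which $g(t)/f(t)$ is at most slightly larger than $b_1/a_1$.

Let $t_0$ be a middle cut of $T$. For $0\le j\le10\ell^2$, put

$$R_j=|A|b+2jb_1,\qquad V_j=|F(t_0+R_j)-F(t_0-R_j)|.$$

These cuts lie in $T$, because $R_j\le41|A|\ell^2b$. We have $1\le V_j<100b\le2^\ell$. Since $(1+\eta)^{10\ell^2}\ge2^\ell$, some $j<10\ell^2$ satisfies $V_{j+1}\le(1+\eta)V_j$.

Sum $f$ and $g$ over all $t$ with $|t-t_0|\le R_j+b_1$. By monotonicity, each summand is a sum of increments $|F(s+1)-F(s)|$. In the sum of $f$, every increment within radius $R_j$ of $t_0$ is counted $a_1$ times. In the sum of $g$, only increments within radius $R_{j+1}$ are counted, each at most $b_1$ times. Hence

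$$\sum_tf(t)\ge a_1V_j>0,\qquad\sum_tg(t)\le b_1V_{j+1}\le(1+\eta)\frac{b_1}{a_1}\sum_tf(t).$$

So some $t$ in this range has $f(t)>0$ and $g(t)\le(1+\eta)(b_1/a_1)f(t)$. Fix this $t$, and put

$$a'=f(t),\qquad b'=g(t),\qquad D=F(t).$$

Then $1\le a'\le b'$ and $b'/a'\le(1+\eta)^2b/a\le3$. Both $t$ and $t+\sigma b_1$ lie in $T$.

**Step 4: the cut $D$ of $P$ is $(a',b')$-loose.** Let $s_1\le s_2\le\delta\le D$ be cuts of $P$, and put $x=y(t)+\delta$. Since $0\le x-t\le102b$, we have $x\in I$. Let $x'$ imitate $x$ as in (D2).

Consider the exact ruler at $t$, together with the four cuts

$$y(t),\qquad y(t)+s_1,\qquad y(t)+s_2,\qquad y(t)+D.$$

These are $245$ cuts within distance $250b$ of $x$, so they have an answer. The answer contains a ruler at some cut $t'$. By (S2), the integers $t'-t$ and $x'-x$ differ by at most $e$. Thus $\sigma(t'-t)\in[a_1,b_1]$, and in particular $t'\in T$.

Put $D'=F(t')$. By the end of Step 2, the answers to $y(t)$ and $y(t)+D$ are $y(t')$ and $y(t')+D'$. The two pairs delimit occurrences of $P[0,D)$ and $P[0,D')$, respectively. Measure cuts from the beginnings of these occurrences. We obtain that, in $P$,

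$$(0,s_1,s_2,\delta,D)\text{ is similar to }(0,s'_1,s'_2,\delta',D'),\qquad\text{where }\delta'=x'-y(t').$$

Since $F$ is monotone, $\sigma'(D'-D)\in[a',b']$. Here $\sigma'=\sigma$ if $F$ is nondecreasing, and $\sigma'=-\sigma$ otherwise.

Now put $\rho=\frac12\min(\delta,D-\delta)$, which is at most $250b$. Any tuple within distance $\rho$ of $x$ lies in the first occurrence. Its answer lies within distance $(1+\theta)\rho$ of $x'$. By (S2), both $\delta'$ and $D'-\delta'$ are at least $2(1-\theta)\rho$, so the answer lies in the second occurrence. Hence $\delta'$ imitates $\delta$ in $P$ within radius $\rho$, and $D$ is loose.

Lastly, (S2) gives $a'\le|D'-D|\le\theta D\le100\theta b$. So $b'\le3a'\le b/4$. ∎

### 3.4. Synthesis

Assume the hypothesis of Theorem 3.2, and suppose $\tau=|j-i|>0$. Then $i$ is a $(\tau,\tau)$-loose cut of $w$. Indeed, given $s_1\le s_2\le\delta\le i$, take $x=\delta$, $\delta'=x'$ and $D'=j$, and include $s_1,s_2$ in $\bar y$.

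Apply Lemmas 3.5 and 3.7 alternately. Each round at least halves $b$, and multiplies $b/a$ by at most $(1+\eta)^3$. Since $(1+\eta)^{3\ell}<2$, the assumption $b\le2a$ holds throughout the first $\ell$ rounds. After them we have $1\le b\le n/2^\ell<1$, a contradiction. This proves Theorem 3.2. ∎

## 4. Alignment in Constant Depth

A *weight* is a function $\alpha\colon A\to\{1,2,\dots\}$. It determines the padding morphism

$$\mathrm{pad}_\alpha(\mathsf a)=\mathsf a\,\square^{\alpha(\mathsf a)-1},$$

where $\square\notin A$. We represent a cut of $w$ by the corresponding cut of $\mathrm{pad}_\alpha(w)$.

**Theorem 4.1 (Alignment).** *Fix weights $\alpha,\beta$ on $A$, and consider inputs consisting of two words $\mathrm{pad}_\alpha(w)$ and $\mathrm{pad}_\beta(w')$.*

1. *There is a formula $Z$ of $\mathrm{FO}[<,+,\times]$ that, whenever $w=w'$, relates the $i$-th cut of $w$ to the $j$-th cut of $w'$ iff $i=j$.*
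2. *There is a sentence of $\mathrm{FO}[<,+,\times]$ that holds iff $w=w'$.*

*Proof.* Let $n$ be the input length, and take the parameters of Section 3.1. We may assume that $n$ is large, since finitely many inputs can be handled separately. We first construct a formula $\mathrm{Sim}(\bar x,\bar x')$, on tuples of a fixed length, with two properties:

- it implies that $\bar x$ is similar to $\bar x'$;
- it holds whenever $w=w'$ and $\bar x=\bar x'$.

*Condition (S1).* Two factors of $w$ are equal iff their padded versions are equal, and the latter can be expressed with $<$ and $+$. The order and the letter relations are definable too. So every word formula about a factor of $w$, or of $w'$, can be evaluated on the input. Up to equivalence, there are finitely many word formulas of rank at most $q$ in the given variables. Hence (S1) is expressible.

*Condition (S3).* Let $p$ be the padded length of $w[x_i,x_j)$. Then $w[x_i,x_k)=w[x_i,x_j)^e$ iff the padded version of $w[x_i,x_k)$ has period $p$ and length $ep$. The same applies to $w'$, so (S3) is expressible.

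*Condition (S2).* Let $\gamma$ be the largest weight. The distance $\Delta$ between two cuts is the number of letters other than $\square$ in an interval of length at most $\gamma\Delta$. Lemma 2.1, with $k=10\gamma/\theta$, gives an estimate $d$ with $|d-\Delta|\le\theta\Delta/10$. Let $\Delta'$ and $d'$ be the distance and the estimate for the corresponding cuts of $w'$. For every pair of cuts, we require

$$|d-d'|\le\theta d/3.$$

This test succeeds if $\Delta=\Delta'$, because then $|d-d'|\le\theta\Delta/5\le\theta d/3$. Conversely, if it succeeds, then

$$|\Delta-\Delta'|\le\frac\theta3\Big(1+\frac\theta{10}\Big)\Delta+\frac\theta{10}(\Delta+\Delta'),$$

which implies $|\Delta-\Delta'|\le\theta\Delta$. Since (S1) preserves the order of the cuts, (S2) follows.

Let $\mathrm{Sim}$ be the conjunction of these conditions, and define

$$Z(i,j):=\forall x\,\exists x'\,\forall\bar y\,\exists\bar y'\ \mathrm{Sim}\big((0,i,x,\bar y),(0,j,x',\bar y')\big).$$

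Here $x,\bar y$ range over cuts of $w$, while $x',\bar y'$ range over cuts of $w'$, and the tuples $\bar y,\bar y'$ have length $250$. If $w=w'$, then $Z(i,i)$ holds by copying, and $Z(i,j)$ implies $i=j$ by Theorem 3.2. This proves (1).

For (2), take the sentence stating that $Z$ is a bijection between the cuts of $w$ and those of $w'$ that preserves the order and the letter relations. It holds if $w=w'$, by (1). If it holds, then the two words are isomorphic, and hence equal. ∎

**Corollary 4.2.** *Every language $\mathcal L_{k,l}$ is in DLOGTIME-uniform $\mathsf{AC}^0$.*

*Proof.* An FO sentence checks that the input is $uv$ with $u\in\{\mathsf{ac}^{k-1},\mathsf{ac}^{l-1}\}^*$ and $v\in\{\mathsf b_1,\mathsf b_2\}^*$. Take $A=\{1,2\}$, $\alpha(1)=k$, $\alpha(2)=l$, and $\beta=1$. After a local relabeling, $u$ becomes $\mathrm{pad}_\alpha(w)$ and $v^R$ becomes $\mathrm{pad}_\beta(w')$, for some $w,w'$. The input is in $\mathcal L_{k,l}$ iff $w=w'$. ∎

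## 5. Undecidability

In Example 2.2, an extra letter in the left half of a word can be compensated far away in the right half, and this can be repeated indefinitely. We now let a graph control these compensations. A cycle in the graph allows them to be repeated, and makes the language hard. If the graph has a suitable potential function instead, the two halves encode the same word, and Theorem 4.1 applies.

### 5.1. The Control Graph

An instance of PCP is a pair of nonerasing morphisms $g,h\colon A^*\to B^*$. A solution is a nonempty word $w$ with $g(w)=h(w)$. The solvable instances form a recursively enumerable, undecidable set [Pos46].

We say that a relation between words of equal length is $\mathrm{FO}[<]$-definable if it is so when the two words are written on parallel tracks.

**Lemma 5.1.** *From an instance of PCP one can compute $\mathrm{FO}[<]$ definitions of a set $V\subseteq\{\mathsf0,\mathsf1\}^+$ and of two disjoint, irreflexive, length-preserving relations $\mathit{Adv},\mathit{Res}\subseteq V\times V$, such that the following hold.*

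1. *If the instance has a solution, there are distinct $z_0,\dots,z_{T-1}\in V$, with $T\ge2$, such that $(z_{j-1},z_j)\in\mathit{Adv}$ for $0<j<T$, and $(z_{T-1},z_0)\in\mathit{Res}$.*
2. *Otherwise, there is an $\mathrm{FO}[<,+,\times]$-definable function $\pi\colon V\to\{0,1\}$ such that $\pi(z')-\pi(z)$ is $0$ for $(z,z')\in\mathit{Adv}$, and is $1$ for $(z,z')\in\mathit{Res}$.*

*Proof.* A *configuration* is a tuple $(u_1,u_2;v_1,v_2)$ of words over $A$ such that $g(u_1u_2)=h(v_1v_2)\ne\varepsilon$. The two relations consist of the following pairs of configurations, where $\mathsf a\in A$:

$$
\begin{aligned}
\mathit{Adv}:&\quad(u_1,\mathsf au_2;\,v_1,\mathsf av_2)\to(u_1\mathsf a,u_2;\,v_1\mathsf a,v_2),\\
\mathit{Res}:&\quad(u,\varepsilon;\,v,\varepsilon)\to(\varepsilon,u;\,\varepsilon,v).
\end{aligned}
$$

Put $\alpha(\mathsf a)=|g(\mathsf a)|$ and $\beta(\mathsf a)=|h(\mathsf a)|$. Write a configuration on two tracks, holding $\mathrm{pad}_\alpha(u_1u_2)$ and $\mathrm{pad}_\beta(v_1v_2)$, each followed by an end symbol. On the first track, mark the symbol just after $\mathrm{pad}_\alpha(u_1)$. On the second, mark the symbol just after $\mathrm{pad}_\beta(v_1)$.

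The letter of $g(u_1u_2)$ at any position is determined by a bounded neighborhood on the first track, and likewise for $h(v_1v_2)$ on the second. So the set of configurations is $\mathrm{FO}[<]$-definable. The same holds for the two relations, which only move the marks.

To obtain binary words, number the track symbols $1,\dots,N$, and replace symbol $i$ by $\mathsf1^i\mathsf0^{N+1-i}$. These codewords have equal lengths and locally recognizable boundaries, so definability is preserved.

If $w$ is a solution, the configurations $(w_1,w_2;w_1,w_2)$ with $w_1w_2=w$ form the cycle required in (1).

For (2), let $\pi(u_1,u_2;v_1,v_2)=1$ iff $u_1=v_1$. This function is definable by Theorem 4.1, and it is preserved by $\mathit{Adv}$. The target of a $\mathit{Res}$ edge has value $1$. Its source has value $0$, since otherwise it would exhibit a solution. ∎

### 5.2. The Language

We use the calls $\mathsf0,\mathsf1,\mathsf s$, the internal letter $\mathsf c$, and the returns $\bar{\mathsf0},\bar{\mathsf1},\bar{\mathsf s}_0,\bar{\mathsf s}_1$. For a binary word $y$, let $\bar y$ be its copy in return letters. Consider words of the form

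$$x_1\,\mathsf s\,\mathsf c^{a_1}\cdots x_N\,\mathsf s\,\mathsf c^{a_N}\ \big(\bar y_1\,\bar{\mathsf s}_{b_1}\cdots\bar y_N\,\bar{\mathsf s}_{b_N}\big)^R,\tag{3}$$

where $N\ge1$, $x_i,y_i\in V$ and $a_i,b_i\in\{0,1\}$. We call $x_i\mathsf s\mathsf c^{a_i}$ the $i$-th *left block*, and $\bar y_i\bar{\mathsf s}_{b_i}$ the $i$-th *right block*. Put $\rho_i=1$ if $(x_i,y_i)\in\mathit{Res}$, and $\rho_i=0$ otherwise. Put $\rho_{N+1}=0$.

The language $L_{g,h}$ consists of the words (3) such that, for all $1\le i\le N$,

- **(C1)** $x_i=y_i$ or $(x_i,y_i)\in\mathit{Adv}\cup\mathit{Res}$, and
- **(C2)** $b_i-a_i=\rho_{i+1}-\rho_i$.

**Lemma 5.2.** *If the instance has no solution, then $L_{g,h}$ is in DLOGTIME-uniform $\mathsf{AC}^0$.*

*Proof.* An FO sentence checks that the input has the form (3), except that the numbers $N$ and $N'$ of left and right blocks may differ. Take $\pi$ from Lemma 5.1, with the convention $\pi(x_{N+1})=\pi(y_{N'+1})=0$. Define

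$$e_i=a_i+\pi(x_i)-\pi(x_{i+1}),\qquad f_i=b_i+\pi(y_i)-\pi(y_{i+1}).$$

Over the alphabet $\{\circ,-1,0,1,2\}$, form the words

$$W=\circ^{|x_1|-1}e_1\cdots\circ^{|x_N|-1}e_N,\qquad W'=\circ^{|y_1|-1}f_1\cdots\circ^{|y_{N'}|-1}f_{N'}.$$

Suppose that $N=N'$ and (C1) holds. Then $|x_i|=|y_i|$ and $\rho_i=\pi(y_i)-\pi(x_i)$, so

$$f_i-e_i=(b_i-a_i)-(\rho_{i+1}-\rho_i).$$

Thus (C2) is equivalent to $W=W'$. Since $W=W'$ also implies $N=N'$, the input is in $L_{g,h}$ iff $W=W'$ and (C1) holds.

Give $\circ$ the weights $\alpha(\circ)=\beta(\circ)=1$. Give each number $e$ the weights $\alpha(e)=2+e$ and $\beta(e)=2$. In $\mathrm{pad}_\alpha(W)$, the part that corresponds to the $i$-th left block has length

$$\big(|x_i|+1+a_i\big)+\pi(x_i)-\pi(x_{i+1}).$$

These corrections telescope. If the left block starts at offset $p_i$ in the input, its part of $\mathrm{pad}_\alpha(W)$ starts at offset $p_i+\pi(x_1)-\pi(x_i)$. Therefore $\mathrm{pad}_\alpha(W)$ is definable from the input in $\mathrm{FO}[<,+,\times]$. So is $\mathrm{pad}_\beta(W')$, whose parts have exactly the lengths of the right blocks.

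By Theorem 4.1 we can test whether $W=W'$. If so, the formula $Z$ pairs the $i$-th left block with the $i$-th right block, for every $i$. Addition then aligns $x_i$ with $y_i$ letter by letter, and the formulas of Lemma 5.1 check (C1). ∎

**Lemma 5.3.** *If the instance has a solution, then counting reduces to $L_{g,h}$.*

*Proof.* Take the cycle $z_0,\dots,z_{T-1}$ of Lemma 5.1, and read its indices modulo $T$. Let $\lambda=|z_0|+1$. Given $m$ bits and a number $k\le m$, put $G=m+2$ and $S=(\lambda T+1)G$.

We construct the sequences $(x_i)$ and $(y_i)$ by concatenating one segment for each bit. In the table, an exponent denotes a number of consecutive blocks.

| Bit | Segment of $(x_i)$ | Segment of $(y_i)$ |
|---|---|---|
| $0$ | $z_0^S$ | $z_0^S$ |
| $1$ | $z_0^{G+m}\,z_1^G\cdots z_{\lambda T-1}^G\,z_{\lambda T}$ | $z_0^G\,z_1^G\cdots z_{\lambda T}^G$ |

Append $k$ further copies of $z_0$ to $(x_i)$. Set $a_i=1$ exactly when $x_i=z_{T-1}$ and $x_{i+1}=z_0$. Define $b_i$ from $(y_i)$ in the same way. Write the two sequences of blocks as in (3).

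Every right segment has $S$ blocks and $S\lambda$ letters, as does a left segment for bit $0$. A left segment for bit $1$ has $S-1$ blocks and $\lambda$ occurrences of $\mathsf c$, so it has $S\lambda$ letters too. Hence each bit controls a fixed set of positions in a word of length $O(m^2)$.

The numbers of left and right blocks agree iff exactly $k$ bits are $1$. If they disagree, the word is not in $L_{g,h}$. Suppose they agree.

Let bit $r$ be $1$, and let $k'<m$ be the number of earlier bits equal to $1$. For $1\le j\le\lambda T$, the sequence $(y_i)$ changes from $z_{j-1}$ to $z_j$ after block $(r-1)S+jG$. The sequence $(x_i)$ makes the same change $m-k'$ blocks later. Since $1\le m-k'<G$, this happens before the next change of $(y_i)$, and before the last block.

Between two such changes we have $(x_i,y_i)=(z_{j-1},z_j)$. Everywhere else, $x_i=y_i$. This proves (C1). Moreover, $\rho_i$ rises from $0$ to $1$ exactly after the blocks with $b_i=1$, and falls back exactly after those with $a_i=1$. This proves (C2). ∎

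### 5.3. Main Result

**Theorem 5.4.** *There is a fixed visibly pushdown alphabet over which, from an instance of PCP, one can compute a VPA and a POTL formula on $M_{\mathbf{call}}$ that define the same one-turn language $L$, such that:*

1. *if the instance has no solution, then $L$ is in DLOGTIME-uniform $\mathsf{AC}^0$;*
2. *if it has a solution, then $L$ is $\mathsf{TC}^0$-complete under constant-depth Turing reductions, and in particular is not in $\mathsf{AC}^0$.*

*Proof.* Take $L=L_{g,h}$. We describe an FO sentence for it that uses the matching relation. The sentence checks the format of the blocks, and requires that the word be well-matched, with the letters $\mathsf s$ matched exactly to the letters $\bar{\mathsf s}_0,\bar{\mathsf s}_1$. The matching then aligns each $x_i$ with $y_i$, so (C1) and (C2) can be expressed by Lemma 5.1.

This sentence gives a VPA. It also shows that $L\in\mathsf{TC}^0$, because the matching relation can be computed by counting.

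For POTL, label the calls with $\mathbf{call}$, the returns with $\mathbf{ret}$, and $\mathsf c$ with $\mathbf{han}$. Two further propositions distinguish letters of the same kind. On words in $\{\mathbf{call},\mathbf{han}\}^*\mathbf{ret}^*$, the parser pushes every call and handler. Before reading a return, it pops the previous return, if any, and all handlers above the last unmatched call. Hence a call $i$ matches a return $j$ iff $j=i+1$ or $\chi(i,j)$.

Thus $L$ is FO-definable on operator precedence words, and so it is POTL-definable [CMP22]. A defining formula can be found by enumeration, since equivalence is decidable. The two assertions now follow from Lemmas 5.2 and 5.3. ∎

**Corollary 5.5.** *It is undecidable whether the language of a given VPA, or of a given POTL formula, is in $\mathsf{AC}^0$. The positive instances are not recursively enumerable. The same holds for DLOGTIME-uniform $\mathsf{AC}^0$, for $\mathsf{AC}^0[p]$ with $p$ prime, and, unless $\mathsf{TC}^0\subseteq\mathsf{ACC}^0$, for $\mathsf{ACC}^0$.*

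**Corollary 5.6.** *No recursively enumerable set of VPAs defines exactly the VPLs in $\mathsf{AC}^0$. No recursively enumerable set of POTL formulas on $M_{\mathbf{call}}$ defines exactly the POTL-definable languages on that matrix that are in $\mathsf{AC}^0$.*

**Corollary 5.7.** *Some intermediate VPLs are in $\mathsf{AC}^0$, and some are not. Both conjectures of [GG26] recalled in Section 1 are false.*

Corollary 5.5 holds because the unsolvable instances of PCP are not recursively enumerable. A set as in Corollary 5.6 would let us enumerate the positive instances by testing equivalence with its members. Corollary 5.7 combines Corollary 4.2 with Example 2.2.

## 6. Conclusions

Expressive completeness of temporal logic carries over from regular to structured context-free languages. We have shown that the effective characterization of $\mathsf{AC}^0$ does not, even for one-turn languages. The proof required a constant-depth algorithm for aligning two padded copies of a word, which also settles the status of the languages $\mathcal L_{k,l}$.

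Some questions remain. Membership of a VPL in $\mathsf{AC}^0$ is $\Pi^0_1$-hard by Theorem 5.4, and it is in $\Sigma^0_2$ by the definition of $\mathsf{AC}^0$. We have not determined its exact degree. We have also made no attempt to minimize the depth or the size of the alignment circuits. Finally, the visibly counter languages in $\mathsf{AC}^0$ are definable with addition alone [KLL15], whereas our formulas use multiplication. It would be interesting to know whether multiplication is necessary for $\mathcal L_{k,l}$.

## Appendix A. Omitted Proof: Approximate Counting

We use two known facts about $\mathrm{FO}[<,+,\times]$.

- It can count a definable set exactly when its size is bounded by a fixed power of $\log n$ [DLM07].
- It can compute *approximate majority*: some formula accepts every bit string with at least two thirds ones, and rejects every bit string with at most one third ones [Ajt93, Vio09].

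*Proof of Lemma 2.1.* Put $s=16k^2$. If $N\le s$, count exactly.

Otherwise, let $p$ be the least prime with $p\ge N$, so that $p\le2N$. Regard $X$ as a subset of $\mathbb Z_p$. For $(u,v)\in\mathbb Z_p^2$, put

$$E(u,v)=\frac ps\,\big|\{0\le t<s\mid u+tv\in X\}\big|.$$

This quantity is definable by exact counting. For a uniformly random pair $(u,v)$, the points $u+tv$ are uniform and pairwise independent. So $E$ has mean $|X|$ and variance at most $p^2/(4s)\le N^2/s$. By Chebyshev's inequality, $E$ is within $N/(2k)$ of $|X|$ for at least three quarters of the pairs.

Return the least integer $\mu\ge0$ for which approximate majority accepts the string of truth values of "$E(u,v)\le\mu$". Every $\mu<|X|-N/(2k)$ is rejected, and every $\mu\ge|X|+N/(2k)$ is accepted. The error is therefore at most $N/(2k)+1\le N/k$. ∎
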